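# How Many Segments Does Personalization Need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A clairvoyant firm knows every consumer's preferences and tailors its offer to her. We determine how many distinct offers are needed to earn almost as much. Suppose first that the firm sets prices and demand is log-concave, as it is under probit with any covariance matrix, mixed logit with Gaussian tastes, and nested logit. Then $k$ segments forgo at most a fraction $(1+o(1))\ln k/(2k)$ of the clairvoyant profit, for any number of products, and the constant $1/2$ is exact. In particular, a one-byte label per consumer suffices to earn 96% of that profit. We also find the exact constant for heavier-tailed demand, and the point at which all guarantees disappear. When prices are fixed and only assortments are personalized, we show that in every Markov chain choice model the number of segments needed is proportional to the model's prophet constant. To earn a fraction $1-\epsilon$ of the clairvoyant revenue, $\Theta(\log^3(1/\epsilon))$ assortments are necessary and sufficient in the worst case under the multinomial logit model, and $\Theta(\log^2(1/\epsilon))$ under independent value gaps.

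**Keywords:** personalization, market segmentation, assortment optimization, multi-product pricing, prophet inequalities

## 1. Introduction

An online retailer can show every visitor different products at different prices. In practice, it sorts visitors into segments and designs one offer per segment. The retailer wants to know how much this coarseness costs. A regulator wants to know whether limiting the retailer to a coarse label protects consumers.

Gallego and Berbeglia (2021a) studied the two ends of this scale. They compared a traditional firm, which makes one offer to everyone, with a clairvoyant firm, which knows each consumer's preferences. At fixed prices, the ratio of their revenues is at most 2 for the multinomial logit (MNL) model and several related models. It can approach the number of products $n$ for the Markov chain model. When both firms set prices, the ratio is at most $e$ for the MNL and unbounded in general.

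Such ratios measure the total value of personalization, but do not say how much personalization it takes to collect that value. One might expect the answer to grow with the catalog. Preferences are $n$-dimensional, and merely naming the right product takes $n$ labels. A segment whose members want different products must be offered all of them, and then the cheap products cannibalize the expensive ones.

We show that for broad classes of choice models the answer does not grow with the catalog. Our firm may group consumers in any way, but it may use only $k$ offers. We bound its shortfall from the clairvoyant firm independently of $n$, and we identify the rate at which the shortfall vanishes.

### 1.1 Our Contributions

The table gives the number of segments needed to earn a fraction $1-\epsilon$ of the clairvoyant benchmark. The Markov chain row holds for each individual model. The other rows are worst cases over the class.

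| Setting | Number of segments |
|---|---|
| Pricing, log-concave demand | $(1+o(1))\ln(1/\epsilon)/(2\epsilon)$ |
| Pricing, $\rho$-concave demand, $-1<\rho<0$ | $(1+o(1))\ln(1/\epsilon)/(2(1+\rho)\epsilon)$ |
| Fixed prices, Markov chain with prophet constant $C$ | between $(1-\epsilon)C$ and $O(C\epsilon^{-1}\log^2(1/\epsilon))$ |
| Fixed prices, MNL | $\Theta(\log^3(1/\epsilon))$ |
| Fixed prices, independent value gaps | $\Theta(\log^2(1/\epsilon))$ |

- **A sharp law for segmented pricing.** Theorem 1 gives the worst-case shortfall with its leading constant. It allows any number of products, any unit costs and arbitrarily strong correlation. Its only substantive hypothesis is the concavity property of demand used by Caplin and Nalebuff (1991).

- **Prophet inequalities count segments.** The prophet constant of a choice model is the largest ratio of clairvoyant to traditional revenue over all revenue vectors. Theorem 2 shows that, for Markov chain models, it equals the number of segments needed up to a factor depending only on $\epsilon$. This fails already for mixtures of two Markov chains (Proposition 2).

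- **Exact orders for classical models.** For the MNL the worst-case shortfall is $\exp(-\Theta(k^{1/3}))$ (Theorem 3). With independent value gaps it is $\exp(-\Theta(\sqrt k))$ (Theorem 4).

- **Knowledge of top choices.** Gallego and Berbeglia (2021a) asked what a firm can earn under the Markov chain model if it knows each consumer's first $d$ choices. Proposition 3 shows that the tight factor is $d$.

### 1.2 Related literature

For a single product, Bergemann, Brooks and Morris (2015) characterize the welfare outcomes of all segmentations, and Elmachtoub, Gupta and Hamilton (2021) bound the value of fully personalized prices. Malueg and Snyder (2006) bound the gain from discrimination by the number of markets. Jin and Li (2026) study the cost of using few distinct prices in large markets.

For many products, Gallego and Berbeglia (2021b) cluster consumer types and obtain guarantees that depend on the spread of the types' optimal prices. Our objective is a segmentation problem in the sense of Kleinberg, Papadimitriou and Raghavan (2004), whose concern is computing the best $k$ offers. We know of no earlier result showing that a number of segments independent of $n$ captures almost all of the clairvoyant profit under correlated multi-product demand.

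Theorem 4 is related to prophet inequalities in which the gambler makes $k$ selections and keeps the best (Assaf and Samuel-Cahn 2000; Ezra, Feldman and Nehama 2018). There the selections adapt to past observations, and the loss is exponentially small in $k$. Assortments cannot adapt, and Theorem 4 shows that this changes the rate.

Several of our tools are borrowed. Inverting demand by convex minimization is standard (see Galichon and Salanié 2022), and proportional reductions of efficient quantities appear in Armstrong and Vickers (2018). Randomly shifted geometric grids were used in auctions by Goldberg and Hartline (2003). The passage from a uniform first-moment bound to an exponential tail in Lemma 3 is the idea of Khas'minskii (1959). Random isolating sets come from group testing, and the lower bounds in Theorems 3 and 4 adapt the argument of Aldridge (2019) on disguised items.

## 2. Assortments, Price Lists, and Segmented Firms

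Let $N=\{1,\dots,n\}$ be the set of products, let $0$ be the outside alternative, and let $N_+=N\cup\{0\}$. In both settings below, $I$ is the product sold by the clairvoyant firm, with $I=0$ if it sells nothing. Its expected profit is $\bar{\mathcal R}$, which we assume is positive. All proofs are in the Appendix.

### 2.1 Review of Assortment Optimization

Product $i$ earns a fixed revenue $r_i\ge0$, and $r_0=0$. A consumer has a random strict ranking of $N_+$. An *offer* is an assortment $S\subseteq N$, and the consumer selects her highest-ranked alternative in $S\cup\{0\}$.

A product is *acceptable* if she ranks it above $0$. Let $\omega_i$ be the probability that $i$ is acceptable. The clairvoyant firm sells the acceptable product of highest revenue, breaking ties by lowest index, so $\bar{\mathcal R}=E[r_I]$.

### 2.2 Review of Multi-Product Pricing

Let $V_i$ be the consumer's willingness to pay for product $i$, relative to the outside alternative, minus the unit cost. It may be negative, and $V_0=0$. We assume that each $V_i$ is integrable and that $V_i-V_j$ has no atoms for distinct $i,j\in N_+$.

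An *offer* is a price list, described by markups $p\in[0,\infty]^n$ with $p_0=0$. An infinite markup withholds the product. The consumer maximizes $V_i-p_i$ over $N_+$, and $D_i(p)$ is the probability that she selects $i$. The clairvoyant firm earns
$$\bar{\mathcal R}=E[H],\qquad H:=\max_{i\in N_+}V_i=V_I .$$

A function $F\ge0$ is *$\rho$-concave* if $\{F>0\}$ is convex and $F^\rho/\rho$ is concave on that set. For $\rho=0$ we require that $\ln F$ be concave there, and for $\rho=\infty$ that $F$ be constant there. The condition weakens as $\rho$ decreases. Demand is $\rho$-concave if each $D_i$, $i\in N$, is $\rho$-concave on $[0,\infty)^n$.

### 2.3 The $k$-Segment Firm

Let $\Pi(o)$ be the profit from a random consumer who receives offer $o$. Define
$$\mathcal R^{(k)}:=\sup_{o_1,\dots,o_k}E\Big[\max_{j\le k}\Pi(o_j)\Big],\qquad \Delta_k:=1-\frac{\mathcal R^{(k)}}{\bar{\mathcal R}} .$$
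This is the most a firm can earn by dividing consumers into $k$ segments with one offer for each. Equivalently, an informed intermediary sends the firm one of $k$ labels per consumer. We call $\Delta_k$ the *shortfall*.

The traditional firm earns $\mathcal R^*=\mathcal R^{(1)}$. Bounding the maximum by the sum gives
$$\mathcal R^{(k)}\le k\,\mathcal R^* .\tag{1}$$

## 3. Segmented Pricing and the Clairvoyant Firm

Let $\Delta_k(\rho)$ be the supremum of the shortfall over all $n$ and all pricing models with $\rho$-concave demand.

**Theorem 1.**

*(a) For every $\rho\in(-1,1]$, as $k\to\infty$,*
$$\Delta_k(\rho)=\frac{1+o(1)}{2\min\{1,\,1+\rho\}}\cdot\frac{\ln k}{k}.$$

*(b) For every $k\ge2$,*
$$\Delta_k(0)\le\frac3k+\frac{\ln\big(2k^2\log_2(3k)\big)}{2(k-1)}.$$
*In particular, $\Delta_{256}(0)<0.04$.*

*(c) If $\rho\le-1$, then $\Delta_k(\rho)=1$ for every $k$.*

The upper bounds have two steps. The first attaches a reference markup to each product. For this step we discard the products with $D_i(0)=0$. Doing so leaves $H$ unchanged almost surely. It also preserves $\rho$-concavity, as one sees by sending their markups to infinity.

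**Lemma 1.** *Suppose demand is $\rho$-concave, where $\rho=0$ or $\rho=-1/\nu$ with $\nu>1$. There are markups $\pi_i>0$, with $\pi_0=0$, such that $E[\pi_I]\le2\bar{\mathcal R}$ and, for every $\lambda\ge1$,*
$$E\Big[\max_{i\in N_+}(V_i-\lambda\pi_i)\Big]\le
\begin{cases}3\cdot2^{-\lambda}\,\bar{\mathcal R}&\text{if }\rho=0,\\ c_\nu\,\lambda^{1-\nu}\,\bar{\mathcal R}&\text{if }\rho=-1/\nu,\end{cases}$$
*where $c_\nu$ depends only on $\nu$.*

These are the markups that halve every product's market share relative to pricing at cost. The lemma says that $\lambda\pi_i$ is an approximate cap on $V_i$ for all products at once, with no dependence on $n$.

The second step turns approximate caps into price lists. It needs no concavity assumption. Given caps $b_i>0$, with $b_0=0$, define
$$Z:=\max_{i\in N_+}(V_i-b_i),\qquad Y:=H-Z .$$
Then $Z\ge0$, $0\le Y\le b_I$, and $V_i\le b_i+Z$ for every $i$.

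**Lemma 2.** *Let $m\ge2$ be an integer, $A\ge1$, $\epsilon\in(0,1)$ and $\delta:=\ln(A/\epsilon)/(m-1)$. There is a random family of $m$ price lists with the following property. For every consumer with $Y\ge b_I/A$, the best list earns at least $(1-\epsilon-\delta/2)Y$ in expectation over the family.*

The lists take turns using the points of a fine geometric grid, so the distinct markups within one list are far apart. Each consumer receives the list on which her favorite product is priced just below her value. The cheaper products on that list have such small caps that they do not tempt her.

The lower bound in Theorem 1 uses a quality ladder. It shows that these wide gaps, which produce the factor $\ln k$, cannot be avoided.

## 4. Results for Specific Choice Models

We first identify pricing models covered by Theorem 1. From Section 4.2 on, prices are fixed and offers are assortments.

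### 4.1 Probit, Mixed Logit, and Nested Logit

**Proposition 1.** *Demand is log-concave in each of the following cases:*

*(i) the utilities are an affine image of a random vector with a log-concave density;*

*(ii) the model is a nested logit with dissimilarity parameters in $(0,1]$.*

*Here the price coefficient is a constant common to all products. If it is instead an independent gamma variable with shape $\nu>1$, demand is $(-1/\nu)$-concave.*

Part (i) is due to Caplin and Nalebuff (1991). It includes the MNL, probit with any covariance matrix, and mixed logit with Gaussian taste coefficients. Since Theorem 1 does not depend on $n$, the products may also be all the bundles of a set of goods, provided the bundle utilities satisfy (i).

### 4.2 The Markov Chain Model

In the model of Blanchet, Gallego and Goyal (2016), a consumer follows a Markov chain $X_0,X_1,\dots$ on $N_+$ that is eventually absorbed at $0$. She buys the first offered product that she visits, so her acceptable products are those on her path.

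For a given choice model, define the *prophet constant*
$$C:=\sup_{r}\frac{\bar{\mathcal R}(r)}{\mathcal R^*(r)}\in[1,n].$$
Let $K(\epsilon)$ be the least $k$ such that $\Delta_k\le\epsilon$ for every revenue vector $r$. The assortments may depend on $r$.

**Theorem 2.** *There is an absolute constant $c$ such that, for every Markov chain model and every $\epsilon\in(0,1/2]$,*
$$(1-\epsilon)\,C\ \le\ K(\epsilon)\ \le\ c\,\frac{C}{\epsilon}\ln^2\frac1\epsilon .$$

Thus a family of Markov chain models satisfies a constant-factor prophet inequality if and only if, for each $\epsilon$, a bounded number of segments earns a fraction $1-\epsilon$ of the clairvoyant revenue. For example, the generalized attraction model is a Markov chain model with $C\le2$ (Gallego and Berbeglia 2021a), so $O(\epsilon^{-1}\log^2(1/\epsilon))$ segments suffice for it.

For the proof, let $f_i:=E_i[\max_t r_{X_t}]$ be the clairvoyant revenue from a consumer who starts at $i$. Define
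$$G:=\{i\in N:\ r_i>0,\ f_i\le4Cr_i\}.$$
Let $M_G$ be the highest revenue among the visited products in $G$, or zero if there are none.

**Lemma 3.**

*(a) Setting the revenues in $G$ to zero leaves a clairvoyant revenue of at most $\bar{\mathcal R}(r)/4$.*

*(b) For $\epsilon\in(0,1/2]$, there are $O(C\epsilon^{-1}\ln^2(1/\epsilon))$ assortments $S_j\subseteq G$ with $E[M_G-\max_j\Pi(S_j)]\le3\epsilon\,\bar{\mathcal R}(r)$.*

Theorem 2 follows by applying the lemma repeatedly. The next result shows that its upper bound is tight up to the logarithmic factors, and that the Markov property is needed.

**Proposition 2.**

*(a) For every $\epsilon<1/4$, there are Markov chain models with arbitrarily large $C$ and $K(\epsilon)\ge C/(16\epsilon)$.*

*(b) For every $n$, there is a mixture of two Markov chain models with $C\le3$ and $K(1/12)\ge n/2$.*

### 4.3 The MNL Model

Under the MNL, product $i\in S$ is selected with probability $v_i/(1+\sum_{j\in S}v_j)$. Here the shortfall vanishes faster than any power of $k$.

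**Theorem 3.** *For every MNL model, every revenue vector and every integer $L\ge1$,*
$$\Delta_{5L^3}\le10\cdot2^{-L}.$$
*For every $k$, there is an MNL instance with $2k$ products and $\Delta_k\ge e^{-6k^{1/3}}/(8k^3)$.*

The construction cuts the revenue order into blocks and offers sparse random subsets of each block. Most consumers then have an assortment whose only acceptable product is the one the clairvoyant firm would sell.

### 4.4 Models with Independent Value Gaps

In these models the events "$i$ is acceptable" are independent. An example is the random consideration set model (Manzini and Mariotti 2014), in which all consumers rank their acceptable products in the same order.

**Theorem 4.** *For every model with independent value gaps, every revenue vector and every integer $L\ge1$,*
$$\Delta_{10L^2}\le3e^{-L}.$$
*For every $k$, there is a random consideration set instance with $2k$ products and $\Delta_k\ge e^{-4\sqrt k}/(4k^{3/2})$.*

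The MNL needs one more factor of $L$ because its outside alternative has a random utility. Each scale of that utility calls for its own assortments.

## 5. Discussion

Under log-concave demand, and under Markov chain models with a bounded prophet constant, a firm can approach the clairvoyant benchmark with a number of offers that is independent of its catalog. We close with a consequence for consumers, another notion of partial knowledge, and the limits of the analysis.

### 5.1 Coarse labels and consumer surplus

In the pricing model, $\bar{\mathcal R}$ is the largest possible sum of profit and consumer surplus. By Theorem 1(b), a well-chosen one-byte label can therefore leave consumers with less than 4% of the potential gains from trade. A limit on the length of the label passed to a seller offers little protection by itself.

The same outcome can arise with public prices. The firm can list $k$ equivalent versions of each product, one for each price list, and personalize which version is available.

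### 5.2 Knowing a consumer's top choices

Suppose that, under the Markov chain model, the firm sees the first $d$ distinct products on the consumer's path, or all of them if there are fewer. It then chooses her assortment.

**Proposition 3.** *This firm earns at most $d\,\mathcal R^*$, and the factor $d$ is tight.*

### 5.3 Limitations

Our segments are assigned using the consumer's true preferences. The results bound the number of offers and the length of the label, and say nothing about assigning labels from noisy covariates. We have not optimized the constants in Theorems 2–4, and we do not know whether the logarithmic factors in Theorem 2 are necessary.

## References

Aldridge M (2019) Individual testing is optimal for nonadaptive group testing in the linear regime. *IEEE Trans. Inform. Theory* 65.

Armstrong M, Vickers J (2018) Multiproduct pricing made simple. *J. Political Econom.* 126.

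Assaf D, Samuel-Cahn E (2000) Simple ratio prophet inequalities for a mortal with multiple choices. *J. Appl. Probab.* 37.

Bergemann D, Brooks B, Morris S (2015) The limits of price discrimination. *Amer. Econom. Rev.* 105.

Blanchet J, Gallego G, Goyal V (2016) A Markov chain approximation to choice modeling. *Oper. Res.* 64.

Borell C (1975) Convex set functions in $d$-space. *Period. Math. Hungar.* 6.

Brascamp HJ, Lieb EH (1976) On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22.

Caplin A, Nalebuff B (1991) Aggregation and imperfect competition: On the existence of equilibrium. *Econometrica* 59.

Elmachtoub AN, Gupta V, Hamilton ML (2021) The value of personalized pricing. *Management Sci.* 67.

Ezra T, Feldman M, Nehama I (2018) Prophets and secretaries with overbooking. *Proc. ACM EC*.

Galichon A, Salanié B (2022) Cupid's invisible hand: Social surplus and identification in matching models. *Rev. Econom. Stud.* 89.

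Gallego G, Berbeglia G (2021a) The limits of personalization in assortment optimization. arXiv:2109.14861.

Gallego G, Berbeglia G (2021b) Bounds and heuristics for multi-product personalized pricing. arXiv:2102.03038.

Goldberg AV, Hartline JD (2003) Competitiveness via consensus. *Proc. SODA*.

Harris TE (1960) A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* 56.

Jin Y, Li Y (2026) Coarse price discrimination. arXiv:2611.29933.

Khas'minskii RZ (1959) On positive solutions of the equation $\mathfrak Au+Vu=0$. *Theory Probab. Appl.* 4.

Kleinberg J, Papadimitriou C, Raghavan P (2004) Segmentation problems. *J. ACM* 51.

Malueg DA, Snyder CM (2006) Bounding the relative profitability of price discrimination. *Internat. J. Indust. Organ.* 24.

Manzini P, Mariotti M (2014) Stochastic choice and consideration sets. *Econometrica* 82.

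Prékopa A (1973) On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34.

## Appendix

We use two classical theorems and one elementary fact.

**Marginals** (Prékopa 1973; Borell 1975; Brascamp and Lieb 1976). If $F(p,y)$ is $\gamma$-concave on $\mathbb R^n\times\mathbb R^d$ with $\gamma>-1/d$, and is integrable in $y$, then $\int F(p,y)\,dy$ is $\gamma/(1+d\gamma)$-concave in $p$. For $\gamma=\infty$ the exponent is $1/d$.

**Harris's inequality** (Harris 1960). For increasing events determined by independent Bernoulli variables, the probability of the intersection is at least the product of the probabilities.

**Isolation.** Draw $m$ independent sets, each containing every element independently with probability $1/d$. Fix one element and at most $d-1$ others. Each set contains the first and avoids the others with probability at least $d^{-1}(1-1/d)^{d-1}\ge1/(ed)$. Hence the probability that no set does so is at most $e^{-m/(ed)}$.

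**Proof of Proposition 1.** Let the utilities be an affine function of $y\in\mathbb R^d$. The pairs $(p,y)$ at which $i$ is a best alternative form a convex set. Multiplying the density by the indicator of this set and integrating shows that
$$y\text{ has a }\gamma\text{-concave density}\ \Longrightarrow\ D_i\text{ is }\tfrac{\gamma}{1+d\gamma}\text{-concave}.\tag{2}$$
The case $\gamma=0$ is (i).

For (ii), let $z_j$ be mean utility minus price. For nest $N_l$ with dissimilarity $\gamma_l$, let $W_l:=\ln\sum_{j\in N_l}e^{z_j/\gamma_l}$, which is convex in $z$. For $i\in N_l$,
$$\ln D_i=z_i/\gamma_l-(1-\gamma_l)W_l-\ln\Big(1+\sum_{l'}e^{\gamma_{l'}W_{l'}}\Big),$$
which is concave.

For the last claim, let $G_i$ be the log-concave choice probability as a function of prices when the price coefficient is one. Let $c$ be the cost vector, and let the coefficient have density proportional to $\alpha^{\nu-1}e^{-\theta\alpha}$. The function $\phi(z,\alpha):=(e^{-\theta\alpha}G_i(z))^{-1/(\nu+1)}$ is convex. Substituting $t=1/\alpha$,
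$$D_i(p)\ \propto\ \int_0^\infty\alpha^{\nu-1}e^{-\theta\alpha}G_i(\alpha(c+p))\,d\alpha=\int_0^\infty\Big[t\,\phi\Big(\frac{c+p}{t},\frac1t\Big)\Big]^{-(\nu+1)}dt .$$
The bracket is a perspective function, hence convex in $(p,t)$. The integrand is therefore $(-1/(\nu+1))$-concave, and its marginal is $(-1/\nu)$-concave. ∎

**Proof of Lemma 1.** Let $q_i:=D_i(0)=\Pr(I=i)>0$ and $u(p):=E[\max_{i\in N_+}(V_i-p_i)]\ge0$. Ties have probability zero, so $u$ is continuously differentiable with $\nabla u=-D$.

The function $u(p)+q\cdot p/2$ tends to infinity as $p$ grows in $[0,\infty)^n$, so it has a minimizer $\pi$ there. The first-order conditions give $D_i(\pi)\le q_i/2$, with equality if $\pi_i>0$. If $\pi_i=0$, then $D_i(\pi)\ge q_i$, because raising other markups cannot reduce the demand for $i$. This is impossible, so $\pi>0$ and $D(\pi)=q/2$.

No consumer pays a markup above $H$. Therefore
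$$E[\pi_I]=q\cdot\pi=2\,\pi\cdot D(\pi)\le2\bar{\mathcal R}.$$

For $t\ge1$ with $D_i(t\pi)>0$, apply $\rho$-concavity to $\pi=(1-1/t)\cdot0+(1/t)\cdot t\pi$. If $\rho=0$, this gives $D_i(t\pi)\le2^{-t}q_i$. If $\rho=-1/\nu$, it gives
$$2^{1/\nu}\le1-\frac1t+\frac1t\Big(\frac{D_i(t\pi)}{q_i}\Big)^{-1/\nu},\qquad\text{so}\qquad D_i(t\pi)\le(2^{1/\nu}-1)^{-\nu}\,t^{-\nu}q_i .$$
Both bounds are trivial when $D_i(t\pi)=0$.

Since $u(t\pi)\to0$ as $t\to\infty$, we have $u(\lambda\pi)=\int_\lambda^\infty\pi\cdot D(t\pi)\,dt$. Integrating the two bounds proves the lemma, with $2/\ln2<3$ and $c_\nu=2(2^{1/\nu}-1)^{-\nu}/(\nu-1)$. ∎

**Proof of Lemma 2.** Draw $\xi$ uniformly from $[0,1)$ and form the grid $g_z:=e^{(z+\xi)\delta}$, $z\in\mathbb Z$. Define the floors
$$\beta_i:=(1-\epsilon)e^{-\delta}b_i/A .$$
On list $j\in\{0,\dots,m-1\}$, the markup of product $i$ is the smallest $g_z\ge\beta_i$ with $z\equiv j\pmod m$. Consecutive grid points in one residue class have ratio $\theta:=e^{-m\delta}=\epsilon e^{-\delta}/A$.

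Fix a consumer with $Y\ge b_I/A$. We may assume $Y>0$, so $I\neq0$. Let $y$ be the largest grid point strictly below $(1-\epsilon)Y$, and give her the list whose residue class contains $y$. Then $y\ge e^{-\delta}(1-\epsilon)Y\ge\beta_I$. Moreover $\theta y<(1-\epsilon)e^{-\delta}\epsilon Y/A$, so for every product $l$,
$$\beta_l\le\theta y\ \Longrightarrow\ b_l<\epsilon Y.\tag{3}$$

Since $b_I\ge Y$, (3) gives $\beta_I>\theta y$. The markup of $I$ on her list is therefore exactly $y$. Buying $I$ gives her a surplus of $H-y>Z+\epsilon Y>0$.

A product $l$ with markup below $y$ has markup at most $\theta y$, and so $\beta_l\le\theta y$. By (3), $V_l\le Z+b_l<Z+\epsilon Y$. Hence she prefers $I$ to every such product and to the outside alternative, and the firm earns at least $y$.

Finally, $\ln((1-\epsilon)Y/y)$ is uniform on $(0,\delta]$. Thus
$$E_\xi[y]=(1-\epsilon)Y\,\frac{1-e^{-\delta}}{\delta}\ge(1-\epsilon-\delta/2)Y.\qquad∎$$

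**Proof of Theorem 1.**

*Part (b).* Use Lemma 1 with $\lambda=\log_2(3k)$, and Lemma 2 with $b=\lambda\pi$, $m=k$, $\epsilon=1/k$ and $A=2\lambda k$. Then $E[Z]\le\bar{\mathcal R}/k$. The consumers not covered by Lemma 2 contribute at most $E[b_I]/A\le\bar{\mathcal R}/k$ to $E[Y]$. Since $H=Y+Z$, the expected shortfall of the random family is at most $3/k+\delta/2$. Some realization of the family does at least as well.

*Upper bound in (a).* First let $\rho=-1/\nu$ with $\nu>1$, and let $k$ be large. Put $\lambda=k^{1/(\nu-1)}$, $b=\lambda\pi$ and $\epsilon=1/k$. By Lemma 1, $E[Z]\le c_\nu\bar{\mathcal R}/k$. Apply Lemma 2 twice, with
$$A_1=\lambda\ln^2k,\quad m_1=k-m_2,\qquad\text{and}\qquad A_2=\lambda k,\quad m_2=\lfloor k/\ln k\rfloor .$$
The two grid spacings are
$$\delta_1=\Big(\frac{\nu}{\nu-1}+o(1)\Big)\frac{\ln k}{k},\qquad\delta_2=O\Big(\frac{\ln^2k}{k}\Big),$$
where the error terms depend only on $\nu$ and $k$.

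Serve the consumers with $Y\ge\pi_I/\ln^2k$ from the first family, and those with $\pi_I/k\le Y<\pi_I/\ln^2k$ from the second. All others yield nonnegative profit. Hence
$$\bar{\mathcal R}-\mathcal R^{(k)}\le E[Z]+\Big(\epsilon+\frac{\delta_1}{2}\Big)\bar{\mathcal R}+\frac{\delta_2}{2}\cdot\frac{E[\pi_I]}{\ln^2k}+\frac{E[\pi_I]}{k}\le\Big(\frac{\delta_1}{2}+O\Big(\frac1k\Big)\Big)\bar{\mathcal R}.$$
Since $\nu/(\nu-1)=1/(1+\rho)$, this is the required bound. If $\rho\ge0$, demand is $(-1/\nu)$-concave for every $\nu>1$. The bound then follows by letting $k\to\infty$ and then $\nu\to\infty$.

*Lower bound in (a).* Let $\kappa:=\min\{1,1+\rho\}$. For real $d$ define
$$x(d):=\frac{1-e^{-\rho d}}{\rho},\qquad\psi(d):=e^{-d}(1+x(d)),\qquad\chi(d):=e^{-d}x(d),$$
with $x(d)=d$ if $\rho=0$. We need two groups of facts.

- We have $\psi'=-(1+\rho)\chi$. So $\psi$ increases strictly up to $\psi(0)=1$ and then decreases strictly. It is integrable on $[0,\infty)$.
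- The function $\chi$ is log-concave on $(0,\infty)$, and $\chi(d)/d\to1$ as $d\to0$. There is $c_0>0$ with $\chi(d)\ge c_0e^{-\kappa d}$ for $d\ge1$. For $\rho\ne0$, these follow from $\chi(d)=e^{-\kappa d}(1-e^{-|\rho|d})/|\rho|$.

Fix $\beta\in(0,1)$ and set
$$L:=\frac{(1-\beta)\ln k}{\kappa},\qquad\eta_0:=\frac{L}{(1+\beta)k}.$$
Let $T$ be an integer multiple of $L$. The consumer has a type $s$ that is exponential with mean one. The products are indexed by $t\in\{T/n,2T/n,\dots,T\}$, and
$$V_t(s):=e^s\psi(s-t)=e^t+e^{(1+\rho)t}\big(x(s)-x(t)\big).$$
The equality uses the identity $x(t+d)-x(t)=e^{-\rho t}x(d)$.

The values are affine in the integrable variable $x(s)$, with distinct positive slopes, so the assumptions of Section 2.2 hold. On its support, the density of $x(s)$ is $(1-\rho x)^{(1-\rho)/\rho}$, or $e^{-x}$ if $\rho=0$. This density is $\rho/(1-\rho)$-concave. By (2), demand is $\rho$-concave.

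Fix a price list and $\eta\in(0,\eta_0]$. Call type $s$ *good* if it pays a markup of at least $(1-\eta)e^s$. A good type has surplus between $0$ and $\eta e^s$. It buys a product $t$ with $\psi(s-t)\ge1-\eta_0$, so $|s-t|\to0$ uniformly as $k\to\infty$.

Suppose $s$ and $s+d$ are both good, with $0<d\le L$, and let $t$ be the product bought by $s$. Type $s+d$ could also buy $t$. Therefore
$$\eta e^{s+d}\ \ge\ V_t(s+d)-V_t(s)=e^{s+d}\,e^{(1+\rho)(t-s)}\chi(d).$$
For $k$ large in terms of $\rho$ and $\beta$ only, this gives $\chi(d)\le(1+\beta/2)\eta$. For such $k$ we also have
$$\chi((1+\beta)\eta)>(1+\beta/2)\eta\qquad\text{and}\qquad\chi(L)\ge c_0k^{\beta-1}>2\eta_0 .$$
By log-concavity, $\chi>(1+\beta/2)\eta$ on all of $[(1+\beta)\eta,L]$. Hence $d<(1+\beta)\eta$. The good types in any interval of length $L$ thus have Lebesgue measure at most $(1+\beta)\eta$.

Now take any $k$ lists, and write the largest markup paid by type $s$ as $(1-\ell(s))e^s$, where $\ell(s)\ge0$. For $\eta\le\eta_0$, the set $\{s\in[0,T]:\ell(s)\le\eta\}$ has measure at most $k(T/L)(1+\beta)\eta=T\eta/\eta_0$. Consequently
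$$\int_0^T\ell(s)\,ds\ \ge\ \int_0^{\eta_0}T\Big(1-\frac{\eta}{\eta_0}\Big)d\eta=\frac{T\eta_0}{2}.$$
A type $s>T$ pays at most $e^s\psi(s-T)$. Every $s\in[0,T]$ has a product $t\in[s,s+T/n]$. Since the density of $s$ is $e^{-s}$,
$$\mathcal R^{(k)}\le T\Big(1-\frac{\eta_0}{2}\Big)+\int_0^\infty\psi,\qquad\bar{\mathcal R}\ge T\,\psi(-T/n).$$
Letting $n\to\infty$ and then $T\to\infty$ gives
$$\Delta_k(\rho)\ge\frac{\eta_0}{2}=\frac{1-\beta}{1+\beta}\cdot\frac{\ln k}{2\kappa k}$$
for all large $k$. As $\beta$ is arbitrary, (a) follows.

*Part (c).* Take one product with $D_1(p)=(1+p)^{-\nu}$ and $\nu>1$. This demand is $\rho$-concave for every $\rho\le-1$. Here $\mathcal R^*\le1$, so $\mathcal R^{(k)}\le k$ by (1). On the other hand, $\bar{\mathcal R}=1/(\nu-1)\to\infty$ as $\nu\downarrow1$. ∎

**Proof of Lemma 3.** Set $f_0=0$ and $X_\infty=0$. We have $f_i\ge E_i[f_{X_1}]$, so $f_{X_t}$ is a bounded nonnegative supermartingale, and $E[f_{X_0}]=\bar{\mathcal R}(r)$.

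(a) Use $f$ as a revenue vector. An assortment stops the chain at a hitting time, so optional stopping gives $\mathcal R^*(f)\le\bar{\mathcal R}(r)$. By the definition of $C$, $E[\max_tf_{X_t}]\le C\bar{\mathcal R}(r)$. Outside $G$ we have $r_i\le f_i/(4C)$, which proves (a).

(b) Partition $G$ into *levels* $\{i\in G:(1+\epsilon)^z\le r_i<(1+\epsilon)^{z+1}\}$, $z\in\mathbb Z$. Let $\sigma_m$ be the first time by which the path has visited $m$ distinct levels, with $\sigma_m=\infty$ if it never does.

The products $X_{\sigma_m}$ with $\sigma_m<\infty$ lie in distinct levels. Summing a geometric series, on every path
$$\sum_m r_{X_{\sigma_m}}\le\Big(2+\frac1\epsilon\Big)\max_tr_{X_t}\le\frac2\epsilon\max_tr_{X_t}.$$
These products lie in $G$. Hence, from every starting state $i$,
$$\sum_mE_i[f_{X_{\sigma_m}}]\le\frac{8C}{\epsilon}f_i .$$
The terms on the left are nonincreasing by optional stopping. With $h:=\lceil16C/\epsilon\rceil$, it follows that $E_i[f_{X_{\sigma_h}}]\le f_i/2$ for every $i$.

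Restart the count of levels at time $\sigma_m$. The restarted count reaches $h$ no later than $\sigma_{m+h}$. Optional stopping and the strong Markov property therefore give
$$E[f_{X_{\sigma_{m+h}}}]\le\tfrac12E[f_{X_{\sigma_m}}].$$
With $d:=h\lceil\log_2(1/\epsilon)\rceil$, we obtain $E[f_{X_{\sigma_d}}]\le\epsilon\bar{\mathcal R}(r)$.

Call a path *late* if its highest level is not among the first $d$ levels it visits. On a late path $M_G$ is attained after $\sigma_d$. By the strong Markov property,
$$E[M_G;\ \text{late}]\le E[f_{X_{\sigma_d}}]\le\epsilon\bar{\mathcal R}(r).$$

Draw $\lceil ed\ln(1/\epsilon)\rceil$ independent assortments, each including every level independently with probability $1/d$. Consider a path that visits $G$ and is not late. By isolation, with probability at least $1-\epsilon$ some assortment contains its highest level and none of the levels visited earlier. That assortment earns at least $M_G/(1+\epsilon)$.

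Late paths, failures of isolation and rounding within a level each cost at most $\epsilon\bar{\mathcal R}(r)$ in expectation. Some realization of the assortments therefore satisfies (b). ∎

**Proof of Theorem 2.** The lower bound follows from (1).

For the upper bound, put $\epsilon_s:=2^s\epsilon/8$, and let $J$ be the least integer with $\epsilon_J>1/2$. Start from $r^0=r$. For $s=0,\dots,J-1$, apply Lemma 3 to $r^s$ with accuracy $\epsilon_s$. Call the resulting set $G_s$, and obtain $r^{s+1}$ by setting the revenues in $G_s$ to zero. By Lemma 3(a), $\bar{\mathcal R}(r^s)\le4^{-s}\bar{\mathcal R}(r)$.

Use the assortments from all rounds. Those from round $s$ lie in $G_s$, where $r^s$ agrees with $r$. On every path, the clairvoyant revenue is the largest of $M_{G_0},\dots,M_{G_{J-1}}$ and $\max_tr^J_{X_t}$. The loss on the path is therefore at most the sum of the losses in the rounds plus the last term. So the shortfall is at most
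$$\sum_{s<J}3\epsilon_s4^{-s}+4^{-J}\le6\epsilon_0+4\epsilon_0^2\le\epsilon .$$
Since $\sum_s1/\epsilon_s\le16/\epsilon$, the number of assortments is $O(C\epsilon^{-1}\ln^2(1/\epsilon))$. ∎

**Proof of Proposition 2.** Consider the *path model*. The consumer visits $1,2,\dots,n$ in order. She leaves with probability $\theta\in(0,1)$ after each product before $n$, and surely after $n$. Thus $\omega_i=(1-\theta)^{i-1}$.

An assortment can sell only its lowest-indexed product, so $\mathcal R^*=\max_ir_i\omega_i$. A consumer whose last product is $i$ is worth at most $\mathcal R^*/\omega_i$ to the clairvoyant firm. Hence $C=1+(n-1)\theta$, attained at $r_i=1/\omega_i$.

With these revenues, $\bar{\mathcal R}=C$, and the consumers whose last product is $i$ contribute at least $\theta$ to it. Any $k$ assortments sell at most $k$ products. If $i$ is not one of them, the firm loses at least a fraction $\theta$ of that contribution. Therefore
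$$\bar{\mathcal R}-\mathcal R^{(k)}\ge(n-k)\theta^2.\tag{4}$$

(a) Take $\theta=4\epsilon$ and $n\ge1/\theta$, so that $C\le2n\theta$. If $k<n/2$, then (4) gives $\Delta_k>\epsilon$. Thus $K(\epsilon)\ge n/2\ge C/(16\epsilon)$.

(b) With probability $1/2$, use the path model with $\theta=1/2$. Otherwise the consumer accepts only product $i$ with probability $2^{-i}$, and no product with the remaining probability.

Put $a:=\sum_ir_i2^{1-i}$. Offering $N$ earns at least $a/4$, while $\bar{\mathcal R}\le3a/4$. Hence $C\le3$. For $r_i=2^{i-1}$ we have $\bar{\mathcal R}\le3n/4$, and by (4) any $k$ assortments lose at least $(n-k)/8$. So $\Delta_k>1/12$ whenever $k<n/2$. ∎

**Proof of Theorem 3.** Index the products so that $r_1\ge\dots\ge r_n$. Let $v_0=1$ and $w_i:=v_0+\dots+v_i$. We use the standard representation of the MNL: the consumer ranks alternatives in increasing order of independent exponential clocks $\tau_i$ with rates $v_i$.

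*Upper bound.* We begin with an observation that holds for any choice model:

$(\ast)$ If $\{1,\dots,l\}$ contains an acceptable product with probability at least $1-\epsilon$, then the later products account for at most a fraction $\epsilon$ of $\bar{\mathcal R}$.

Indeed, the first $l$ products contribute at least $(1-\epsilon)r_l$, and the others at most $\epsilon r_l$.

For $j=0,\dots,L-1$, let block $j$ consist of the products with $2^j\le w_{i-1}<2^{j+1}$. Discard all other products. If any are discarded, the last retained product $l$ has $w_l\ge2^L$. The probability that no retained product is acceptable is $1/w_l$, so by $(\ast)$ discarding costs at most a fraction $2^{-L}$.

In each nonempty block, offer the last product as a singleton assortment, and call the other products the *core*. The core of block $j$ has total attraction less than $2^j$. Draw $4L^2$ random subsets of each core, with inclusion probability $1/(2L)$. This gives at most $5L^3$ assortments.

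If $I$ is the last product of a block, its singleton sells it. Now let $i$ lie in a core, and put $w:=w_{i-1}$. The total attraction of this core is at most $w$. In particular $v_i\le w$, so
$$\Pr(I=i)=\frac{v_i}{w(w+v_i)}\ge\frac{v_i}{2w^2}.$$
Let $Q$ be the number of acceptable products after $i$ in this core. Given $\tau_0=t$, the count $Q$ is a sum of independent Bernoulli variables with total mean at most $wt$, and it is independent of the event $I=i$. Therefore
$$E[(3/2)^Q;\ I=i]\le\int_0^\infty e^{-wt}(1-e^{-v_it})\,e^{wt/2}\,dt\le\frac{4v_i}{w^2}.$$
By Markov's inequality, $\Pr(Q\ge2L\mid I=i)\le8(4/9)^L\le8\cdot2^{-L}$.

If $I=i$ and $Q<2L$, then by isolation some subset has $i$ as its only acceptable product, except with probability $e^{-2L/e}\le2^{-L}$. The expected shortfall is thus at most $(1+8+1)2^{-L}$, and some realization does at least as well.

*Lower bound.* Let $n=2k$, $\gamma=k^{-1/3}$, $\eta=k^{-2/3}$, $r_i=n+1-i$ and $v_i=e^{\eta i}$. Fix any $k$ assortments.

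At least $k$ products are not the highest-indexed member of any of them. For such a product $i$ and an assortment $S\ni i$, let $s(i,S)\ge1$ be the number of members of $S$ after $i$. Define
$$a(i):=-\sum_{S\ni i}\ln\big(1-e^{-\gamma s(i,S)}\big).$$
Within one assortment the numbers $s(i,S)$ are distinct, and
$$-\sum_{s\ge1}\ln(1-e^{-\gamma s})\le-\frac1\gamma\int_0^\infty\ln(1-e^{-x})\,dx=\frac1\gamma\sum_{j\ge1}\frac1{j^2}<\frac2\gamma .$$
By averaging, one of these products has $a(i)\le2/\gamma$. Fix it.

Put $t:=\gamma/v_i$, and call a product $l>i$ a *blocker* if $\tau_l\le t$. These events are independent, and each has probability at least $1-e^{-\gamma}$. By Harris's inequality,
$$\Pr(\text{every assortment containing }i\text{ contains a blocker})\ge e^{-a(i)}\ge e^{-2/\gamma}.\tag{5}$$

The event $F:=\{t<\tau_i<\tau_0<\min_{1\le l<i}\tau_l\}$ is independent of the blockers. We have $w_i/v_i\le1/(1-e^{-\eta})\le2/\eta$ and $w_{i-1}\le ne^{\eta n}$. By memorylessness,
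$$\Pr(F)=e^{-w_it}\,\frac{v_i}{w_i}\,\frac1{w_{i-1}}\ge\frac{\eta}{2n}\,e^{-2\gamma/\eta-\eta n}.$$

When $F$ and the event in (5) both occur, $I=i$ but no assortment sells $i$. The firm then loses at least $1$. Since $\bar{\mathcal R}\le n$,
$$\Delta_k\ge\frac{\eta}{2n^2}\,e^{-2/\gamma-2\gamma/\eta-\eta n}\ge\frac{e^{-6k^{1/3}}}{8k^3}.\qquad∎$$

**Proof of Theorem 4.** *Upper bound.* Index the products by decreasing revenue, and retain those with $\omega_1+\dots+\omega_{i-1}<L$. If any are discarded, the probability that no retained product is acceptable is at most $e^{-L}$. By $(\ast)$, discarding costs at most a fraction $e^{-L}$.

Offer the last retained product as a singleton, and call the other retained products the core. Draw $9L^2$ random subsets of the core, with inclusion probability $1/(3L)$.

Given $I=i$ in the core, the number $Q$ of other acceptable core products is a sum of independent Bernoulli variables with total mean less than $L$. Hence $\Pr(Q\ge3L\mid I=i)\le e^{(e-1)L-3L}\le e^{-L}$. When $Q<3L$, isolation fails with probability at most $e^{-3L/e}\le e^{-L}$. The three losses add up to at most $3e^{-L}$.

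*Lower bound.* Let $n=2k$, $\gamma=k^{-1/2}$ and $r_i=n+1-i$. Each product is acceptable independently with probability $1-e^{-\gamma}$, and consumers prefer higher indices.

Given $k$ assortments, choose $i$ as in the proof of Theorem 3. Call $l>i$ a blocker if it is acceptable. Then (5) holds. The event $I=i$ is independent of the blockers and has probability at least $(\gamma/2)e^{-\gamma n}$. As before,
$$\Delta_k\ge\frac{\gamma}{2n}\,e^{-2/\gamma-\gamma n}=\frac{e^{-4\sqrt k}}{4k^{3/2}}.\qquad∎$$

**Proof of Proposition 3.** Let $g$ be the value function for optimally stopping the chain with reward $r$. Then $g\ge r$, and $g_{X_t}$ is a nonnegative supermartingale. It is optimal to stop on first hitting $\{i:g_i=r_i\}$, so $E[g_{X_0}]=\mathcal R^*$.

Let $T_j$ be the time at which the $j$th distinct product is first visited, with $T_j=\infty$ if there is none. The firm's assortment is determined by the path up to $T_d$. If it contains an observed product, the revenue is at most $\max_{j\le d}g_{X_{T_j}}$. Otherwise, by the strong Markov property, the conditional expected revenue is at most $g_{X_{T_d}}$. By optional stopping, the firm earns at most
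$$\sum_{j\le d}E[g_{X_{T_j}}]\le d\,\mathcal R^* .$$

For tightness, use the path model with $n=d$ and $r_i=1/\omega_i$. The firm is then clairvoyant and earns $(1+(d-1)\theta)\mathcal R^*$. Let $\theta\uparrow1$. ∎
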